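# Single radius discrepancy in a nonperiodic setting: A power saving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck proved that any $N$ points in the unit cube of $\mathbb R^d$, $d\ge2$, have discrepancy at least of order $N^{1/2-1/(2d)-\varepsilon}$ with respect to the balls contained in the cube. It has long been asked whether the radius has to vary in bounds of this type. We answer this question for the cube.

For every fixed radius, we construct $N$-point sets whose discrepancy is $O(N^{1/2-1/(2d)-\delta})$, with $\delta>0$. The same holds for the translates of any smooth convex body of positive curvature. The points are sampled from a highly concentrated density that these translates can barely distinguish from a constant.

We also treat finitely many small commensurable radii. Depending on a congruence modulo 4, they either force discrepancy of order $N^{1/2-1/(2d)}$ or admit a power saving. If the balls may cross the boundary of the cube, then one radius always forces this order.

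*Key words and phrases.* Convex bodies, irregularities of distribution, Riesz products, stratified sampling, two-radius theorems.

## 1. Introduction

We study how evenly a set $P$ of $N$ points in $U=[0,1]^d$, $d\ge2$, can be distributed with respect to the translates of one ball. The error is described by the signed measure
$$
D(B)=\#(P\cap B)-N|B\cap U|. \tag{1.1}
$$
More generally, let $K$ be a convex body that contains the origin in its interior and has a $C^\infty$ boundary of positive Gaussian curvature. Let $S$ be a finite set of positive integers, with largest element $s^*$, and assume that a translate of $s^*K$ fits in $U$. Put $X_s=\{x: x+sK\subset U\}$ and
$$
\Delta_N(K,S)=\inf_{P}\ \max_{s\in S}\ \sup_{x\in X_s}|D(x+sK)|. \tag{1.2}
$$
A single radius corresponds to $S=\{1\}$. Throughout, $\alpha=1/2-1/(2d)$.

When all radii are allowed, the correct exponent is $\alpha$. After Schmidt (1969) had obtained the first power lower bounds, Beck (1987) showed that some ball contained in $U$ always has $|D(B)|\ge c_\varepsilon N^{\alpha-\varepsilon}$. On the torus this holds with $\varepsilon=0$. In both settings, stratified random sampling gives the upper bound $O(N^\alpha\sqrt{\log N})$ [see Beck (1984), Beck and Chen (1987) and Matoušek (1999)].

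The Fourier proofs of the lower bounds average over the radius, because the Fourier transform of a ball has zeros. Montgomery (1994) showed that the two radii $1/4$ and $1/2$ suffice on the two-dimensional torus. Whether one size is enough is recorded as an open question, for discs and for other test families, by Bilyk, Mastrianni and Steinerberger (2023). [For related earlier work, see Beck (1988).] These authors, and Brandolini, Gariboldi, Gigante and Monguzzi (2024), found special radii that are enough on spheres and other two-point homogeneous spaces. In the opposite direction, Parnovski and Sobolev (2001) showed that, for $d\equiv1\pmod 4$, certain grids on the torus have mean square discrepancy smaller than expected by a power of a logarithm. We know of no earlier bound for balls of one radius in the cube that lowers the exponent $\alpha$.

We call $S$ *resonant* if, for some $\gamma\in[0,2\pi)$,
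$$
s\gamma\equiv (d-1)\pi/2 \pmod{2\pi}\qquad\text{for all } s\in S. \tag{1.3}
$$
Every one-element set is resonant. Our main result is that $\Delta_N(K,S)=O(N^{\alpha-\delta})$ for resonant $S$, with $\delta>0$. For all other $S$, and small $K$, we prove that $\Delta_N(K,S)\ge cN^\alpha$.

Informally, stratified sampling from a density $f$ counts the points in $B$ with variance about $N^{1-1/d}\int_{\partial B}f^{1-1/d}$, which is small if $f$ is concentrated. To avoid a bias, the frequencies of $f$ must lie very close to the zeros of the Fourier transform of $K$. A Riesz product is concentrated, but its frequencies are signed sums of its generators, and the zeros are not closed under addition. We place the generators along a parabola, as in the digit construction of Sárközy (1976). All signed sums then lie within a small fixed distance of the zeros. The main step is to remove this last error, without losing positivity or concentration, by averaging over random shears.

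Section 2 describes the point set. Lower bounds are stated in Section 3 and upper bounds in Section 4. Section 5 specializes them to balls, and Section 6 compares the cube with the torus. All proofs are collected in Section 7.

## 2. Construction of the point set

Let $h$ be the support function of $K$, and put $w(\xi)=h(\xi)+h(-\xi)$. Let $\kappa(\xi)$ be the Gaussian curvature at the boundary point with outer normal $\xi/|\xi|$. For $|\xi|\ge1$, stationary phase gives
$$
F(\xi):=\int_K e^{i\xi\cdot x}\,dx=e^{ih(\xi)}a_+(\xi)+e^{-ih(-\xi)}a_-(\xi),
$$
$$
a_\pm(\xi)=(2\pi)^{(d-1)/2}\kappa(\pm\xi)^{-1/2}e^{\mp i\pi(d+1)/4}|\xi|^{-(d+1)/2}\bigl(1+O(|\xi|^{-1})\bigr),
$$
where $a_\pm$ are symbols of order $-(d+1)/2$. [A symbol of order $r$ is a smooth function whose derivatives of order $j$ are $O(|\xi|^{r-j})$.] Moreover, the Fourier transform of the surface measure $\sigma$ of $\partial K$ is $O(|\xi|^{-(d-1)/2})$. For these facts, see Herz (1962) and Sogge (1993), Section 1.2. Hence, for $|\xi|$ at least some constant $\lambda_0$,
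$$
F(\xi)=e^{-ih(-\xi)}a_+(\xi)\bigl(e^{iw(\xi)}-z(\xi)\bigr),\qquad
z(\xi)=i^{d-1}\sqrt{\frac{\kappa(\xi)}{\kappa(-\xi)}}+O(|\xi|^{-1}), \tag{2.1}
$$
and $z=-a_-/a_+$ is a symbol of order $0$.

Assume (1.3) for the rest of this section. The function $\kappa(\omega)-\kappa(-\omega)$ is odd and continuous on the unit sphere, so it vanishes at some $\omega$. Put $e_1=\omega/w(\omega)$. The Hessian of $w$ at $e_1$ is positive semidefinite with kernel $\mathbb Re_1$, and $\nabla w(e_1)\cdot e_1=1$. We can therefore choose $e_2$, orthogonal to $\nabla w(e_1)$ and linearly independent of $e_1$, such that
$$
w(e_1+\tau e_2)=1+\tau^2+O(|\tau|^3). \tag{2.2}
$$
Set
$$
t(x)=e_1\cdot x-\min_{x'\in U}e_1\cdot x',\qquad y(x)=e_2\cdot x,\qquad T=\lceil\sqrt d/w(\omega)\rceil+1 .
$$
Then $0\le t(x)\le T-1$ on $U$.

We first construct $T$ functions of two real variables. Let $J\ge1$ be an integer, and put $q=\lceil C_0T^3\rceil$ and $\beta=10^{-6}/T$, where $C_0$ is a large absolute constant. Define
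$$
b_l=\sqrt{\gamma+2\pi l/T}-\sqrt\gamma,\qquad l=0,\dots,T.
$$
Let $l_1,\dots,l_J$ be independent random variables. Each equals $0$ with probability $1-\beta$, and takes each of the values $1,\dots,T$ with probability $\beta/T$. Put $\theta_0=0$ and
$$
\theta_j=\sum_{i\le j}b_{l_i}q^{-i},\qquad \rho_j=\sum_{i>j}b_{l_i}q^{j-i},\qquad
m_j=q^{2j},\qquad n_j=q^{2j}\theta_{j-1}-\sqrt\gamma\,q^j .
$$
For a word $\epsilon\in\mathcal E_j=\{-1,0,1\}^j$, write $m(\epsilon)=\sum\epsilon_im_i$ and $n(\epsilon)=\sum\epsilon_in_i$. For $\epsilon\in\mathcal E_{j-1}$, denote by $(\epsilon,a)$ the word with the letter $a$ appended, and put
$$
\mu_j(\epsilon)=q^{-2j}m(\epsilon,1),\qquad \nu_j(\epsilon)=q^{-j}\bigl(m(\epsilon,1)\theta_{j-1}-n(\epsilon,1)\bigr). \tag{2.3}
$$

Fix $j$. On the square $\Sigma=\{(\mu,\nu):|\mu-1|\le7/q,\ |\nu-\sqrt\gamma|\le7/q\}$, define
$$
A_{kl}(\mu,\nu)=\mathbb E\exp\bigl\{ik\,(\nu+\mu(b_l+\rho_j))^2/\mu\bigr\}.
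$$
Let $\eta_0\equiv1$, and let the functions $\eta_1,\dots,\eta_T$ on $\Sigma$ solve the linear system
$$
(1-\beta)A_{k0}+\frac\beta T\sum_{l=1}^TA_{kl}\,\eta_l=(1-\beta)e^{ik\gamma},\qquad k=0,\dots,T-1. \tag{2.4}
$$
Put $H_j(\epsilon)=\eta_{l_j}(\mu_j(\epsilon),\nu_j(\epsilon))$. Starting from $g_0=1$, define weights by
$$
g_j(\epsilon,0)=g_{j-1}(\epsilon),\qquad g_j(\epsilon,1)=\tfrac18H_j(\epsilon)g_{j-1}(\epsilon),\qquad
g_j(\epsilon,-1)=\tfrac18\overline{H_j(-\epsilon)}\,g_{j-1}(\epsilon).
$$
Finally, set
$$
W_j(t,y)=\sum_{\epsilon\in\mathcal E_j}g_j(\epsilon)e^{i(m(\epsilon)t+n(\epsilon)y)},\qquad
u_k(t,y)=\mathbb E\,W_J(t+k\theta_J^2,\ y-2k\theta_J), \tag{2.5}
$$
for $k=0,\dots,T-1$. [When all $l_j$ vanish, $W_J$ is the Riesz product $\prod_j(1+\frac14\cos(m_jt+n_jy))$.]

We next join these functions into a density. The union of the bodies $x+sK$, with $s\in S$ and $x\in X_s$, is compact. It misses the vertex $0$ of $U$, because $\partial K$ is smooth. Fix a cube $V=[0,v_0]^d$ disjoint from this union. Fix also a smooth $\psi\ge0$, supported in $[-1,1]$, with $\sum_{k\in\mathbb Z}\psi(t-k)=1$. For $\Lambda\in2\pi\mathbb N$, put
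$$
f(x)=\sum_{k=0}^{T-1}\psi(t(x)-k)\,u_k\bigl(\Lambda t(x),\sqrt\Lambda\,y(x)\bigr),\qquad x\in U\setminus V. \tag{2.6}
$$
On $V$, let $f$ be the constant for which $\int_Uf=1$. The parameters $J$ and $\Lambda$ are chosen in Section 4.

The points are obtained by stratified sampling along a space-filling order [compare He and Owen (2016)]. To each closed dyadic cube $Q\subset U$ assign a half-open interval $I_Q$ of length $\int_Qf$. Do this so that $I_U=[0,1)$ and the intervals of the children of $Q$ partition $I_Q$. Each $u\in[0,1)$ determines a nested sequence of cubes, whose common point we call $\Phi(u)$. The map $\Phi$ carries Lebesgue measure to $f\,dx$. We take
$$
P=\{\Phi(\Upsilon_1),\dots,\Phi(\Upsilon_N)\}, \tag{2.7}
$$
where the $\Upsilon_i$ are independent and uniform on the strata $((i-1)/N,i/N)$. These points are almost surely distinct.

Below, the positive constants $c$ and $C$ depend only on $d$, $K$ and $S$, and may change from line to line.

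## 3. Lower bounds for the discrepancy

Write $D_s(x)=D(x+sK)$. The first statement is a local form of Montgomery's two-radius theorem.

**Theorem 1.** *Let $S$ be nonresonant, and let $s^*\operatorname{diam}K\le1/20$. Then, for all large $N$ and every $P$,*
$$
\sum_{s\in S}\|D_s\|_{L^2(X_s)}\ge cN^\alpha .
$$
*In particular, $\Delta_N(K,S)\ge cN^\alpha$.*

One size is enough if translates that cross $\partial U$ are also counted.

**Proposition 1.** *For every $K$, $N$ and $P$, one has $\|D_1\|_{L^2(\mathbb R^d)}\ge cN^\alpha$. In particular, $\sup_{x\in\mathbb R^d}|D(x+K)|\ge cN^\alpha$.*

**Remark 1.** The proof of Theorem 1 inverts a system of convolution equations by a Bézout identity, as in Berenstein and Gay (1986) and Casey and Walnut (1994). Proposition 1 is a short consequence of the Logvinenko–Sereda theorem, and we claim no priority for it.

## 4. Upper bounds for the discrepancy

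Throughout this section $S$ is resonant, $M=2q^{2J}$ and $\varrho=0.999$. The upper bound rests on three lemmas.

**Lemma 1.** *If $C_0$ is large enough, then the $u_k$ are well defined and nonnegative. There are finitely many coefficients $c_{m,n}$, indexed by integers $1\le m\le M$ and real numbers $|n|\le M$, such that $\sum|c_{m,n}|\le2^J$ and*
$$
u_k(t,y)=1+\operatorname{Re}\sum_{m,n}c_{m,n}\,e^{ik(\gamma-n^2/m)}e^{i(mt+ny)},\qquad k=0,\dots,T-1. \tag{4.1}
$$
*Moreover,*
$$
\sqrt{u_k}\le\varrho^J+\tilde u_k, \tag{4.2}
$$
*where $\tilde u_k$ is a real-valued finite combination of exponentials $e^{i(mt+ny)}$ with $m\in\mathbb Z\setminus\{0\}$ and $n\in\mathbb R$. The moduli of its coefficients sum to at most $2^J$.*

**Lemma 2.** *If $\Lambda\ge M^8$ and $J$ is large, then $f$ is a probability density bounded by $2^{J+1}$. For $s\in S$ and $x\in X_s$,*
$$
\Bigl|\int_{x+sK}f-|sK|\Bigr|\le C\,2^JM^3\Lambda^{-d/2-1}. \tag{4.3}
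$$

**Lemma 3.** *Let $f$ be a bounded probability density on $U$, and let $B$ be a convex body. Let $Z(B)$ be the number of dyadic cubes $Q\subset U$ that meet $\partial B$ and satisfy $\int_Qf>1/N$. Then, for the set (2.7) and every $\tau>0$,*
$$
\mathbb P\Bigl(\Bigl|\#(P\cap B)-N\int_{B\cap U}f\Bigr|\ge\tau\Bigr)\le2\exp\Bigl(-\frac{\tau^2}{2^dZ(B)+1}\Bigr).
$$

For large $N$, let $J$ be the largest integer, and then $\Lambda$ the largest multiple of $2\pi$, such that
$$
M^{2d(d+7)}\le N,\qquad \Lambda\le N^{1/d}M^{-2}. \tag{4.4}
$$

**Theorem 2.** *Let $S$ be resonant, and let $w_K$ be the minimal width of $K$. There is a constant $c_d>0$, depending only on $d$, such that, for all $N$,*
$$
\Delta_N(K,S)\le CN^{\alpha-\delta},\qquad \delta=\frac{c_d}{\log(2/w_K)} .
$$
*For large $N$, the set (2.7) with the parameters (4.4) satisfies this bound with probability at least $1/2$.*

**Remark 2.** The theorem holds for arbitrarily small bodies. Away from $\partial U$, a point is then crossed by boundaries of admissible translates with every normal direction, so the saving is not caused by missing directions. The corner $V$ only normalizes the total mass, and $f=1+o(1)$ there.

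**Remark 3.** By Proposition 1, the sets of Theorem 2 still have discrepancy at least $cN^\alpha$ on some translate of $K$. For large $N$, any such translate must cross $\partial U$.

## 5. Examples for balls

**Example 1** (*One radius*). Let $K$ be a ball of radius $r<1/2$, and let $S=\{1\}$. Theorem 2 gives
$$
\Delta_N(K,\{1\})\le C\,N^{1/2-1/(2d)-c_d/\log(1/r)} .
$$
Thus, for every radius and in every dimension $d\ge2$, Beck's theorem on balls contained in the cube fails when the radius is fixed. In the plane the exponent drops below $1/4$.

**Example 2** (*Commensurable radii*). Consider the radii $sr$, $s\in S$, where the elements of $S$ have greatest common divisor 1. An integer combination of the congruences (1.3) shows that $\gamma=j\pi/2$ for some integer $j$. So (1.3) reads $sj\equiv d-1\pmod4$ for all $s\in S$, which gives the following criterion.

| Dimension | $S$ is resonant exactly when |
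|---|---|
| $d$ even | all $s\in S$ are odd and congruent modulo 4 |
| $d\equiv3\pmod4$ | all $s\in S$ are odd |
| $d\equiv1\pmod4$ | always |

For radii at most $1/40$, Theorems 1 and 2 cover every case. In the plane, for instance, the pairs $\{r,2r\}$ and $\{r,3r\}$ force discrepancy $cN^{1/4}$, while $\{r,5r\}$ admits a power saving.

**Example 3** (*Many radii*). In every dimension, the set $\{1,5,9,\dots,4j+1\}$ is resonant, with $\gamma\equiv(d-1)\pi/2$. Hence, for each $\varepsilon>0$, there is an $\varepsilon$-dense set of radii in $(0,1/2)$ for which one point set achieves a power saving simultaneously.

## 6. Discussion: the periodic and nonperiodic settings

Theorem 2 and Proposition 1 decide whether one radius forces the classical exponent under both usual conventions for the cube. It does for balls intersected with the cube, and it does not for balls contained in the cube.

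The lower bound of Theorem 1 carries over to the torus, but the proof of Theorem 2 does not. Formula (4.1) makes sense for all integers $k$, yet we prove positivity only for $T$ consecutive values, and $\delta$ is of order $1/\log T$. A periodic construction of this kind would need positivity for all $k$. We therefore do not settle Montgomery's question on the torus.

We also do not determine the exact exponent in the resonant case. Our $\delta$ is very small and has not been optimized. Incommensurable radii are not treated.

## 7. Proofs

We write $\hat g(\xi)=\int e^{-i\xi\cdot x}g(x)\,dx$ and $g_\lambda(x)=\lambda^dg(\lambda x)$. The functions $D_s$ are bounded by $N$ and supported in a fixed bounded set, and
$$
\hat D_s(\xi)=s^dF(s\xi)\hat D(\xi). \tag{7.1}
$$

### 7.1. Lower bounds

**Proof of Theorem 1.** Let $\mathcal O$ be the open set of all $\mathbf z=(z_s)\in\mathbb C^S$ for which the polynomials $p_s(\zeta)=\zeta^s-z_s$ have no common root. For $\mathbf z\in\mathcal O$, consider the linear map
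$$
(R_s)_{s\ne s^*}\mapsto\sum_{s\ne s^*}R_sp_s \bmod p_{s^*},\qquad \deg R_s<s^*.
$$
It is onto the polynomials of degree less than $s^*$. Its matrix $\mathbf B$ depends polynomially on $\mathbf z$, so $\mathbf B^*(\mathbf B\mathbf B^*)^{-1}$ is a smooth right inverse. Apply this inverse to the polynomial $1$, and divide $1-\sum_{s\ne s^*}R_sp_s$ by $p_{s^*}$. We obtain polynomials $R_s$, $s\in S$, of degree less than $s^*$, with coefficients smooth on $\mathcal O$, such that $\sum_sR_sp_s=1$.

Suppose that $\zeta^s=i^{d-1}\rho$ for all $s\in S$, where $\rho>0$. Since $S$ has at least two elements, this forces $|\zeta|=\rho=1$, and then $S$ is resonant. So the vectors with all entries equal to $i^{d-1}\rho$ belong to $\mathcal O$. By (2.1), after enlarging $\lambda_0$, the vector $(z(s\xi))_{s\in S}$ stays in a compact subset of $\mathcal O$ for $|\xi|\ge\lambda_0$. Substituting $\zeta=e^{iw(\xi)}$, we find
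$$
\sum_{s\in S}\Psi_s(\xi)\,s^dF(s\xi)=1,\qquad
\Psi_s(\xi)=\sum_{j=0}^{s^*-1}e^{i(sh(-\xi)+jw(\xi))}b_{s,j}(\xi),
$$
where the $b_{s,j}$ are symbols of order $(d+1)/2$. The gradients of the phases have length at most $2s^*\operatorname{diam}K\le1/10$.

Take a Schwartz function $\varphi\ge0$ with $\int\varphi=1$ and $\hat\varphi$ compactly supported. Take a Schwartz function $\chi$ with $\hat\chi=1$ on $\{|\xi|\le2\lambda_0\}$ and $\hat\chi$ compactly supported. For $\lambda\ge1$, define $\Gamma_s$ by $\hat\Gamma_s=\hat\varphi(\cdot/\lambda)(1-\hat\chi)\Psi_s$. By (7.1),
$$
D*\varphi_\lambda=D*\varphi_\lambda*\chi+\sum_{s\in S}D_s*\Gamma_s . \tag{7.2}
$$
The first term on the right is bounded by $CN$, and $\|\hat\Gamma_s\|_\infty\le C\lambda^{(d+1)/2}$. For $|x|\ge3/10$, the phases in the Fourier integral for $\Gamma_s(x)$ have gradients of length at least $1/5$. Repeated integration by parts on dyadic shells then gives $|\Gamma_s(x)|\le C$, uniformly in $\lambda$.

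Let $x_0$ be the center of $U$, and let $B_0$ be the ball of radius $1/10$ about $x_0$. Each $X_s$ contains the ball of radius $9/20$ about $x_0$. If $\#(P\cap B_0)<N|K|/2$, then $|D_s(x)|\ge N|K|/2$ for $|x-x_0|\le1/20$, and we are done.

Otherwise, choose $A$ with $\int_{|x|\le A}\varphi\ge1/2$, and let $\lambda\ge20A$. Let $E$ be the union of the balls of radius $A/\lambda$ about the points of $P\cap B_0$. Then
$$
\int_ED*\varphi_\lambda\ge N|K|/4-N|E|,\qquad |E|\le CN\lambda^{-d}.
$$
The set $E$ is at distance at least $3/10$ from the complement of $X_s$. Hence the part of $D_s$ outside $X_s$ contributes at most $CN$ to (7.2) at each point of $E$. For the remaining part we use the Cauchy–Schwarz inequality and Plancherel's formula. This yields
$$
N|K|/4\le CN|E|+C|E|^{1/2}\lambda^{(d+1)/2}\sum_{s\in S}\|D_s\|_{L^2(X_s)} .
$$
Take $\lambda=C_1N^{1/d}$, with $C_1$ so large that $C|E|\le|K|/8$. The first assertion follows. The second holds because $|X_s|\le1$. ∎

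**Proof of Proposition 1.** We use the following theorem of Logvinenko and Sereda (1974) [see also Kovrijkine (2001)]. Suppose that $\Omega$ occupies at least a fixed positive proportion of every ball of some fixed radius. Then $\|\hat g\|_2\le C\|\hat g\|_{L^2(\Omega)}$ for all $g\in L^2$ supported in a fixed ball.

Let
$$
\Omega=\{\xi:|\xi|\ge\lambda_0,\ \operatorname{Re}(i^{1-d}e^{iw(\xi)})\le0\}.
$$
The function $w$ is Lipschitz and grows along each ray at rate at least $w_K$, so $\Omega$ satisfies the hypothesis. By (2.1), $|F(\xi)|\ge c|\xi|^{-(d+1)/2}$ on $\Omega$ if $\lambda_0$ is large.

Let $\phi$ be smooth and supported in the unit ball, with $\int\phi=1$. Put $g=D*\phi_\lambda$, where $\lambda=C_1N^{1/d}$. Then $g=-N$ at all points of $U$ farther than $1/\lambda$ from $P\cup\partial U$. For large $C_1$, these points have measure at least $1/2$. On $\Omega$ we have $|\hat\phi(\xi/\lambda)|\le C\lambda^{(d+1)/2}|F(\xi)|$. Thus, by (7.1),
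$$
N\le C\|\hat g\|_{L^2(\Omega)}\le C\lambda^{(d+1)/2}\|D_1\|_2,
$$
as required. ∎

### 7.2. Upper bounds

**Proof of Lemma 1.** In this proof all constants are absolute. For a function $G$ on $\mathcal E_j$, let $[G]$ be the least number such that
$$
|G(\epsilon)-G(\epsilon')|\le4^{-k}[G]
$$
whenever $k\ge0$ and the words $\epsilon,\epsilon'$ agree in their last $k$ letters.

*The linear system.* Since $\sqrt\gamma$ and all $b_l$ lie in $[0,\sqrt{2\pi}]$, both $\theta_j$ and $\rho_j$ lie in $[0,3/q]$. By (2.3),
$$
\mu_j(\epsilon)=1+\sum_{i<j}\epsilon_iq^{2(i-j)},\qquad
\nu_j(\epsilon)=\sqrt\gamma+\sum_{i<j}\epsilon_iq^{i-j}\bigl(\sqrt\gamma+q^i(\theta_{j-1}-\theta_{i-1})\bigr).
$$
The last bracket lies in $[0,6]$. Hence $(\mu_j,\nu_j)\in\Sigma$. Also, this pair differs by at most $Cq^{-k-1}$ between words that agree in their last $k$ letters.

On $\Sigma$ we have
$$
A_{kl}=e^{ik(\gamma+2\pi l/T)}+O(T/q),\qquad |\nabla A_{kl}|\le CT .
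$$
Consider the matrix with entries $T^{-1}e^{ik(\gamma+2\pi l/T)}$, where $0\le k<T$ and $1\le l\le T$. Its inverse has entries of modulus 1, and so has norm $T$ on $\ell^\infty$. For large $C_0$, the matrix $(A_{kl}/T)$ is therefore invertible, with inverse of norm at most $2T$. Since $A_{k0}-e^{ik\gamma}=O(T/q)$, solving and then differentiating (2.4) gives
$$
|\eta_l|\le CT^3/q,\qquad |\nabla\eta_l|\le CT^3,\qquad l=1,\dots,T.
$$
Consequently, for large $C_0$ and every value of $l_1,\dots,l_J$,
$$
|H_j|\le1,\qquad [H_j]\le1/4. \tag{7.3}
$$

*Positivity.* We use the contraction argument familiar from transfer operators on Hölder functions [see Bowen (1975)]. Fix $l_1,\dots,l_J$ and $(t,y)$. Put $\phi_j=m_jt+n_jy$ and
$$
L_jG=\sum_{\epsilon\in\mathcal E_j}G(\epsilon)g_j(\epsilon)e^{i(m(\epsilon)t+n(\epsilon)y)} .
$$
The number $W_j=L_j1$ is real, because $g_j(-\epsilon)=\overline{g_j(\epsilon)}$. Denoting the zero word by $0$, we claim that
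$$
W_j>0,\qquad |L_jG-G(0)W_j|\le[G]\,W_j\quad\text{for all } G. \tag{7.4}
$$
This is trivial for $j=0$. Assume it for $j-1$. We have $L_jG=L_{j-1}G^\flat$, where
$$
G^\flat(\epsilon)=G(\epsilon,0)+\tfrac18e^{i\phi_j}H_j(\epsilon)G(\epsilon,1)+\tfrac18e^{-i\phi_j}\overline{H_j(-\epsilon)}\,G(\epsilon,-1).
$$
For $G=1$, (7.3) gives $G^\flat(0)\in[3/4,5/4]$ and $[G^\flat]\le1/16$. Hence
$$
\tfrac{11}{16}W_{j-1}\le W_j\le\tfrac{21}{16}W_{j-1}. \tag{7.5}
$$
For general $G$, we may subtract a constant and assume that $G(0)=0$. Then $|G|\le[G]$, and $[G(\cdot,a)]\le[G]/4$ for each letter $a$. So
$$
|G^\flat(0)|\le\tfrac14[G],\qquad [G^\flat]\le\bigl(\tfrac14+\tfrac1{16}+\tfrac1{16}\bigr)[G]=\tfrac38[G].
$$
Therefore $|L_jG|\le\frac58[G]W_{j-1}\le[G]W_j$, by (7.5). This proves (7.4), and so $u_k\ge0$.

*The identity (4.1).* In (2.5), the zero word contributes 1, and opposite words contribute complex conjugates. Consider a word $(\epsilon,1,0,\dots,0)$ with $\epsilon\in\mathcal E_{j-1}$, and write $m=m(\epsilon,1)$, $n=n(\epsilon,1)$. These numbers, and $g_{j-1}(\epsilon)$, depend only on $l_1,\dots,l_{j-1}$. The shear in (2.5) multiplies the corresponding exponential by
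$$
e^{ik(m\theta_J^2-2n\theta_J)}=e^{-ikn^2/m}\,e^{ik(m\theta_J-n)^2/m}.
$$
Since $\theta_J-\theta_{j-1}=q^{-j}(b_{l_j}+\rho_j)$, (2.3) gives
$$
(m\theta_J-n)^2/m=\bigl(\nu_j+\mu_j(b_{l_j}+\rho_j)\bigr)^2/\mu_j .
$$
As $\rho_j$ is independent of $l_1,\dots,l_j$, the system (2.4) says precisely that
$$
\mathbb E\bigl[H_j(\epsilon)e^{ik(m\theta_J-n)^2/m}\bigm|l_1,\dots,l_{j-1}\bigr]=(1-\beta)e^{ik\gamma},\qquad 0\le k<T .
$$
It follows that
$$
u_k=1+\frac{1-\beta}4\operatorname{Re}\sum_{j=1}^J\sum_{\epsilon\in\mathcal E_{j-1}}
\mathbb E\bigl[g_{j-1}(\epsilon)\,e^{ik(\gamma-n^2/m)}e^{i(mt+ny)}\bigr].
$$
Each expectation is a finite sum. We have $\sum_\epsilon|g_{j-1}(\epsilon)|\le(5/4)^{j-1}$ and $|n_j|\le m_j$, which gives (4.1) with the stated bounds.

*Concentration.* If $l_j=0$, then $H_j\equiv1$ and $W_j=(1+\frac14\cos\phi_j)W_{j-1}$. For $|x|\le1/4$, Taylor's formula gives $\sqrt{1+x}\le1+x/2-x^2/12$. Thus
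$$
\sqrt{1+\tfrac14\cos\phi}\le p(\phi):=1-\tfrac1{384}+\tfrac18\cos\phi-\tfrac1{384}\cos2\phi .
$$
If $l_j\ne0$, we use (7.5) and $\sqrt{21/16}<1.15$. By subadditivity of the square root,
$$
\sqrt{u_k}\le\sum_{l_1,\dots,l_J}\mathbb P(l_1,\dots,l_J)^{1/2}\prod_{j:\,l_j=0}p(\phi_j)\prod_{j:\,l_j\ne0}1.15,
$$
where the $\phi_j$ are evaluated at the sheared point.

Expand the right-hand side. The products of constant terms sum to at most
$$
\bigl(1-\tfrac1{384}+1.15\sqrt{\beta T}\bigr)^J\le\varrho^J .
$$
Every other term has $t$-frequency $\sum_j\epsilon_jq^{2j}$, with integers $|\epsilon_j|\le2$ not all zero. This is a nonzero integer. The moduli of all the coefficients sum to at most $(9/8+1.15\sqrt{\beta T})^J\le2^J$. This proves (4.2). ∎

**Proof of Lemma 2.** Define $u_k$ by (4.1) for all $k\in\mathbb Z$, and extend the sum in (2.6) over $\mathbb Z$. Since $0\le t(x)\le T-1$ on $U$, this does not change $f$. Poisson summation gives
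$$
\sum_{k\in\mathbb Z}\psi(t-k)e^{ik(\gamma-n^2/m)}=\sum_{v\in\gamma-n^2/m+2\pi\mathbb Z}\hat\psi(v)e^{ivt}.
$$
Hence, on $U\setminus V$, the function $f-1$ is the real part of a series of exponentials $e^{i\xi\cdot x}$ with frequencies
$$
\xi=(\Lambda m+v)e_1+\sqrt\Lambda\,ne_2
$$
and coefficients of modulus $|c_{m,n}\hat\psi(v)|$. These moduli sum to at most $C2^J$. Those with $|v|>\sqrt\Lambda$ sum to at most $C2^J\Lambda^{-d-1}$, because $\hat\psi$ decays rapidly.

Let $|v|\le\sqrt\Lambda$. Then $|\xi|\ge c\Lambda$ and $\xi/|\xi|=\omega+O(M\Lambda^{-1/2})$. By (2.2) and homogeneity,
$$
w(\xi)=\Lambda m+v+n^2/m+O(M^3\Lambda^{-1/2})\equiv\gamma+O(M^3\Lambda^{-1/2})\pmod{2\pi}.
$$
By (1.3), (2.1) and the choice of $\omega$, both $e^{iw(s\xi)}$ and $z(s\xi)$ equal $i^{d-1}+O(M^3\Lambda^{-1/2})$. So $|F(s\xi)|\le CM^3\Lambda^{-d/2-1}$. The admissible bodies lie in $U\setminus V$, and termwise integration gives (4.3).

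The integrals of $e^{i\xi\cdot x}$ over the cubes $U$ and $V$ are $O(1/|\xi|)$. Thus $\int_{U\setminus V}(f-1)=O(2^J/\Lambda)$, and the value of $f$ on $V$ is $1+O(2^J/\Lambda)$. For large $J$ it lies in $[0,2]$. On $U\setminus V$, Lemma 1 gives $0\le f\le1+2^J$. ∎

**Proof of Lemma 3.** The cubes counted by $Z(B)$ form a finite tree. Its children that are not in the tree partition $U$ into $L\le2^dZ(B)+1$ cubes. [If the tree is empty, take $U$ itself.] Each of these cubes either misses $\partial B$ or has mass at most $1/N$.

The intervals of these cubes partition $[0,1)$. At most $L$ strata contain a division point. At most $L$ other strata lie in the interval of a cube of mass at most $1/N$. For every remaining stratum, $\Phi(\Upsilon_i)$ lies in a fixed cube that misses $\partial B$, so its membership in $B$ is not random.

Hence $\#(P\cap B)$ is a constant plus a sum of at most $2L$ independent indicators. Its mean is $N\int_{B\cap U}f$. The inequality of Hoeffding (1963) gives the result. ∎

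**Proof of Theorem 2.** It is enough to consider large $N$. By (4.4), $\Lambda\ge M^8$ and $\Lambda\ge cN^{1/d}M^{-2}$. Since $8^J\le M$, Lemma 2 gives
$$
N\Bigl|\int_{x+sK}f-|sK|\Bigr|\le CM^{d+6}N^{\alpha-1/(2d)}\le CN^\alpha M^{-1},\qquad s\in S,\ x\in X_s. \tag{7.6}
$$

We next bound $Z(B)$ for $B=x+rK$, where $x\in X_s$ and $|r-s|\le CN^{-2}$. Put
$$
R(x)=\sum_{k=0}^{T-1}u_k\bigl(\Lambda t(x),\sqrt\Lambda\,y(x)\bigr),\qquad x\in\mathbb R^d .
$$
Then $R\ge0$ everywhere, $f\le R$ on $U\setminus V$, and $|\nabla R|\le C2^JM\Lambda$.

After this substitution, every nonconstant exponential in (4.1) or (4.2) has frequency $\Lambda me_1+\sqrt\Lambda\,ne_2$ with $m$ a nonzero integer. Its length is at least $c\Lambda$. Let $\sigma$ now denote surface measure on $\partial B$. The decay of its Fourier transform gives
$$
\int_{\partial B}R\,d\sigma\le C,\qquad
\int_{\partial B}\sqrt R\,d\sigma\le C(\varrho^J+2^J\Lambda^{-1/2})\le C\varrho^J .
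$$
By Hölder's inequality,
$$
\int_{\partial B}R^{1-1/d}\,d\sigma\le\Bigl(\int_{\partial B}\sqrt R\,d\sigma\Bigr)^{2/d}\Bigl(\int_{\partial B}R\,d\sigma\Bigr)^{1-2/d}\le C\varrho^{2J/d}. \tag{7.7}
$$

Let $\ell_0=2^JN^{-1/d}$. At most $C\ell_0^{1-d}\le C2^{-J}N^{1-1/d}$ dyadic cubes of side at least $\ell_0$ meet $\partial B$.

Now let $Q$ be a cube counted by $Z(B)$, of side $\ell<\ell_0$. For large $N$ it misses $V$. Let $S_Q$ be the part of $\partial B$ within distance $\ell$ of a chosen point of $Q\cap\partial B$. Then $\sigma(S_Q)\ge c\ell^{d-1}$, and for fixed $\ell$ the sets $S_Q$ have bounded overlap. By (4.4), the oscillation of $R$ on $Q\cup S_Q$ is at most $C\ell_02^JM\Lambda\le C2^{-J}$. So, at every point of $S_Q$,
$$
1<N\int_Qf\le N\ell^d(R+C2^{-J}).
$$
Raise this to the power $1-1/d$, divide by $\ell^{d-1}$ and integrate over $S_Q$. We obtain
$$
c\le N^{1-1/d}\int_{S_Q}(R+C2^{-J})^{1-1/d}\,d\sigma .
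$$
Summing over $Q$ and using (7.7), we see that there are at most $C\varrho^{2J/d}N^{1-1/d}$ such cubes of each size. Since $f\le2^{J+1}$, they all satisfy $\ell^d>2^{-J-1}/N$, so only $O(J)$ sizes occur. Altogether,
$$
Z(B)\le CJ\varrho^{2J/d}N^{1-1/d}. \tag{7.8}
$$

For each $s\in S$, choose an $N^{-2}$-net of $X_s$ with $O(N^{2d})$ points. Every admissible body $x+sK$ lies between two bodies $x'+(s\pm CN^{-2})K$, with $x'$ in the net. The values of $N\int f$ on these two bodies differ by at most $C2^J/N\le C$. Apply Lemma 3 and (7.8) to all of these bodies, and take a union bound. With probability at least $1/2$,
$$
\Bigl|\#\bigl(P\cap(x+sK)\bigr)-N\int_{x+sK}f\Bigr|\le CN^\alpha\varrho^{J/d}\log N
$$
for all $s\in S$ and $x\in X_s$. Together with (7.6), this bounds the discrepancy by $CN^\alpha\varrho^{J/d}\log N$.

Finally, (4.4) gives
$$
J=\frac{\log N}{4d(d+7)\log q}+O(1).
$$
Since $T\le\sqrt d/w_K+2$ and $w_K\le1$, the number $\log q$ is at most a multiple of $\log(2/w_K)$, with a factor depending only on $d$. Hence $\varrho^{J/d}\log N\le CN^{-\delta}$, with $\delta$ as stated. ∎
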